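\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\van}{H_{\mathrm{van}}(Z)}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title[Dubrovin connections of Fano blow-ups]{On complete reducibility of Dubrovin connections and a Lefschetz theorem for Fano blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a Fano manifold has a proper or tame Landau-Ginzburg mirror, then its small Dubrovin connection is a direct sum of irreducible connections. This paper studies that prediction without using a mirror. We show that complete reducibility, on the entire cohomology, passes from $Y$ to any Fano blow-up of $Y$ along a smooth subvariety $Z$ with nef canonical class. The obstruction turns out to be classical, and we remove it by proving a Lefschetz theorem. Outside the middle degree, the cohomology of such a $Z$ is generated by the cohomology of $Y$ and the Chern classes of the normal bundle. In particular no abelian variety of dimension at least two is the centre of a Fano blow-up. The prediction remains open for general Fano manifolds, for which it would imply Grothendieck's Lefschetz standard conjecture.
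\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$. Its small Dubrovin connection makes $H^*(X,\C)[q^{\pm1},\hbar^{\pm1}]$ into a $D$-module $M_A(X)$, see Section~\ref{s:sub}. Mirror symmetry seeks to identify this module with the Gauss-Manin system of a Landau-Ginzburg (LG) model. Pech, Rietsch and Williams \cite{PRW} emphas that one should ask for all of $M_A(X)$, and not only for the part generated by Givental's $J$-function. For an even-dimensional quadric the difference is a direct summand of rank one, which comes from the middle cohomology.

In this paper we ask whether $M_A(X)$ always splits into irreducible pieces in this way. We first recall what is known and what mirror symmetry predicts. We then state our two theorems and some applications.

\subsection{Overview of earlier work}

\subsubsection*{Homogeneous spaces.}
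For $X=G/P$ a mirror was proposed in \cite{Rietsch}. Following the results of \cite{PRW} on quadrics, the isomorphism of $D$-modules was proved for minuscule $G/P$ by Lam and Templier \cite{LT}, and in general by Chow \cite{Chow}.

\subsubsection*{General Fano manifolds.}
No general construction of a mirror is known, but its consequences can be tested on the $A$-side. One local consequence, the exponential type of the singularity at $\hbar=0$, has been established, see \cite{PS}. We are concerned with a global consequence. The Gauss-Manin system of a proper or tame superpotential is semisimple by the decomposition theorem, compare \cite{Sabbah}. This suggests the following statement, which is also implicit in the expectation that quantum cohomology carries a global $tt^*$-structure \cite{CV,Iritani:tt}.

\begin{conj}\label{c:main}
For every Fano manifold $X$, the module $M_A(X)$ is completely reducible.
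\end{conj}

This is a statement about the connection. It should not be confused with semisimplicity of the quantum cohomology ring.

\subsection{The theorem for blow-ups}

Let $i:Z\hookrightarrow Y$ be an embedding of smooth projective varieties, with $Z$ of pure dimension $m$ and codimension $r\ge2$. Let $N$ be the normal bundle, and let $f:X\to Y$ be the blow-up along $Z$, with exceptional divisor $E$.

\begin{theorem}\label{t:main}
Suppose that $X$ is Fano and that $K_Z$ is nef. Then $Y$ is Fano, and if $M_A(Y)$ is completely reducible, then so is $M_A(X)$.
\end{theorem}

Nothing is assumed about the equations of $Z$. The theorem does not follow formally from Iritani's decomposition \cite{Iritani} of $M_A(X)$ into a copy of the connection of $Y$ and $r-1$ copies of the connection of $Z$. That decomposition exists only after a completion, and the connection of $Z$ need not be completely reducible. If $Z$ has no rational curves, for instance, it is unipotent. What has to be shown is that the submodules coming from $Z$ do not algebraize, except in the middle degree.

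\subsection{The Lefschetz theorem}

Let $T\subset H^*(Z,\C)$ be the subring generated by $i^*H^*(Y,\C)$ and the Chern classes of $N$. Let $\van$ be its orthogonal for the Poincar\'e pairing.

\begin{theorem}\label{t:lef}
Suppose that there is a rational divisor class $A$ on $Y$ such that $f^*A-E$ is ample and $c_1(N)-(r-1)A|_Z$ is nef. This holds in particular if $X$ is Fano and $K_Z$ is nef. Then
\[
H^k(Z,\C)\subset T\qquad\text{for all }k\ne m.
\]
\end{theorem}

The closest classical results are Sommese's theorem on zero loci of ample vector bundles \cite{Sommese} and the Lefschetz theorems for divisors with ample normal bundle \cite{Hartshorne}. Here no vector bundle on $Y$ is given.

\subsection{Applications}

For blow-ups of projective space the picture is like the one for even quadrics. There is one large irreducible summand, and everything else comes from middle cohomology.

\begin{cor}\label{c:Pn}
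Suppose that $Y=\P^n$, that $X$ is Fano, and that $Z$ is connected with $K_Z$ nef. Then $M_A(X)$ is completely reducible. It has an irreducible summand whose complement has rank at most $(r-1)\dim\van$, and $\van\subset H^m(Z,\C)$.
\end{cor}

Blowing up is the simplest way to embed the derived category of $Z$ into that of a Fano manifold, a problem posed by Bondal, see \cite{KKLL}. We obtain a restriction on this method which is valid for every ambient variety $Y$.

\begin{cor}\label{c:forms}
Suppose that $X$ is Fano and that $Z$ is connected and not uniruled. Then $H^0(Z,\Omega^k_Z)=0$ for $0<k<m$. Thus $Z$ is not an abelian variety of dimension at least two, a product of two curves of positive genus, or a hyperk\"ahler manifold of dimension at least four.
\end{cor}

These results fall short of the main problem. We do not construct an LG model, and we do not prove Conjecture~\ref{c:main} in general. In particular our method says nothing new in Picard rank one. One reason to expect the general case to be hard is that it implies the Lefschetz standard conjecture for all Fano manifolds, see Proposition~\ref{p:standard}.

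\section{Submodules of the $A$-model $D$-module}\label{s:sub}

In this section $X$ is any Fano manifold, and $H=H^*(X,\C)$ has the Poincar\'e pairing $(\ ,\ )$. The main result, Proposition~\ref{p:criterion}, reformulates complete reducibility in terms of Hodge theory.

\subsection{Notations and definitions}

For a nonzero effective class $\beta\in H_2(X,\Z)$, taken modulo torsion, define $\Theta_\beta\in\End H$ by $(\Theta_\beta a,b)=\langle a,b\rangle_{0,2,\beta}$. This is a self-adjoint algebraic correspondence of degree $2-2c_1(X)\cdot\beta$. For $D\in H^2(X)$ put $\partial_Dq^\beta=(D\cdot\beta)q^\beta$. Then
\[
D\star a=D\cup a+\sum_{\beta}(D\cdot\beta)\,q^\beta\,\Theta_\beta a,
\]
and the sum is finite. The module $M_A(X)$ is defined by the operators
\[
\partial_D+\frac1\hbar D\star,\qquad \hbar\partial_\hbar-\frac1\hbar c_1(X)\star+\operatorname{Gr},
\]
where $\operatorname{Gr}$ acts on $H^k$ by $k/2$.

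Let $M(X)=H[q^{\pm1}]$ be the restriction to $\hbar=1$, with connection $\nabla_D=\partial_D+D\star$. As in \cite[Section~5]{PRW} we can eliminate $\hbar$. Use the coordinates $q^\beta\hbar^{-c_1(X)\cdot\beta}$ and the sections $\hbar^{-\lfloor k/2\rfloor}a$ for $a\in H^k$. Then the even and odd parts of $M_A(X)$ become external products of the even and odd parts of $M(X)$ with connections of rank one in $\hbar$. Hence $M_A(X)$ is completely reducible if and only if $M(X)$ is.

Submodules of $M(X)$ are the same as $\nabla$-stable subspaces of $H\otimes\C(q)$. The residues $D\cup$ of $\nabla$ are nilpotent. Therefore there is a unique power series $L=1+\sum_{\beta\neq0}q^\beta L_\beta$ with
\[
\nabla_D\circ L=L\circ(\partial_D+D\cup)\qquad\text{for all }D.
\]
Let $F$ be the fraction field of the ring of power series in the $q^\beta$.

\begin{lemma}\label{l:constant}
Let $N_D\in\End H$ be commuting nilpotent operators depending linearly on $D$. Any subspace of $H\otimes F$ stable under all $\partial_D+N_D$ has the form $V\otimes F$, where $V\subset H$ is stable under all $N_D$.
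\end{lemma}

\begin{proof}
The Pl\"ucker vector $v$ of the subspace satisfies $(\partial_D+N_D)v=\lambda_Dv$ with $\lambda_D\in F$. Choose a monomial $P$ in the $N_D$ of maximal degree with $Pv\neq0$, and a constant linear form $\ell$ with $\ell(Pv)\ne0$. Rescale $v$ so that $\ell(Pv)=1$. Applying $\ell\circ P$ gives $\lambda_D=0$. So $v$ is killed by a power of each $\partial_D$. Ordering the monomials $q^\beta$ by a generic real ample class embeds $F$ in a field of Hahn series, on which the $\partial_D$ act diagonally. Hence $v$ is constant and $N_Dv=0$.
\end{proof}

Thus every submodule of $M(X)$ is spanned over $F$ by $LV$, for a unique $V\subset H$.

\begin{defn}
A subspace $V\subset H$ is \emph{flat} if the span of $LV$ is $\nabla$-stable and defined over $\C(q)$. It is \emph{Hodge} if it is stable under complex conjugation and under the circle action which has weight $p-p'$ on $H^{p,p'}$. It is \emph{isotropic} if it is isotropic for the form
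\[
[a,b]=(sa,b),\qquad s|_{H^k}=(-1)^{\lfloor k/2\rfloor}.
\]
\end{defn}

Flat subspaces correspond bijectively to submodules. They are stable under cup product with divisors, but they need not be graded.

\subsection{A criterion for complete reducibility}

\begin{prop}\label{p:criterion}
The module $M(X)$ is completely reducible if and only if $H$ has no nonzero subspace which is flat, Hodge and isotropic.
\end{prop}

\begin{proof}
Let $\iota$ be the substitution $q^\beta\mapsto(-1)^{c_1(X)\cdot\beta}q^\beta$. For degree reasons $s(D\star)s=-\iota(D\star)$. Since $D\star$ is self-adjoint, the pairing $[\iota a,b]$ of sections $a,b$ is flat. It follows that for $a,b\in H$ the series $[\iota(La),Lb]$ is killed by a power of each $\partial_D$, and so equals $[a,b]$. Therefore if $V$ is flat, so is
\[
V^\perp=\{b\mid[V,b]=0\}.
\]

Suppose that $M(X)$ is not completely reducible. Let $S\subsetneq H$ correspond to the sum of all its irreducible submodules. Conjugation and the circle action commute with $\nabla$ and $L$, so $S$ and $S^\perp$ are Hodge. The nonzero flat subspace $S^\perp$ contains a minimal one. Hence $S\cap S^\perp$ is nonzero, and it is flat, Hodge and isotropic.

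Conversely, suppose that $M(X)$ is completely reducible, and let $V$ be flat, Hodge and isotropic. Let $\omega$ be an ample class. Then $V$ has a complement stable under $\omega\cup$. By hard Lefschetz, the filtration of $H$ by the subspaces $H^{\ge k}$ is the weight filtration of $\omega\cup$. It therefore induces the weight filtration on the summand $V$. So the associated graded space $\gr V\subset H$ satisfies hard Lefschetz. It is also a real Hodge substructure, isotropic for the Poincar\'e pairing. If it were nonzero, its part of lowest degree would consist of primitive classes, and this would contradict the Hodge-Riemann relations.
\end{proof}

The next statement is not needed for our theorems. Its proof uses the Jacobson-Morozov theorem in the manner of \cite{LL}.

\begin{prop}\label{p:standard}
If $M(X)$ is completely reducible, then $X$ satisfies the Lefschetz standard conjecture.
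\end{prop}

\begin{proof}
Let $\mathfrak g\subset\End H$ be the graded Lie algebra generated by the $D\cup$ and the $\Theta_\beta$. Every $\mathfrak g$-stable subspace is flat. The socle $S$ of the $\mathfrak g$-module $H$ is graded and Hodge, and $S^\perp$ is $\mathfrak g$-stable. Proposition~\ref{p:criterion} gives $S\cap S^\perp=0$, so $S=H$. Thus $\mathfrak g$ is reductive and its centre acts semisimply.

It follows that an ample class $\omega$ is part of an $\mathfrak{sl}_2$-triple $(\omega,h',\Lambda')$ in $\mathfrak g$, with $h'$ of degree $0$ and $\Lambda'$ of degree $-2$. Let $(\omega,h,\Lambda)$ be the Lefschetz triple. Then $h-h'$ commutes with $\omega$ and lies in $[\omega,\End H]$, so it is nilpotent. It is also semisimple, since $h$ and $h'$ commute. Hence $h=h'$, and $\Lambda=\Lambda'$ lies in $\mathfrak g$. As $\Lambda$ is rational, it is an algebraic correspondence. This is one of the equivalent forms of the conjecture \cite{Kleiman}.
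\end{proof}

\section{The cohomology of the centre}\label{s:lef}

We return to the blow-up $f:X\to Y$. In this section we prove Theorem~\ref{t:lef} and Corollary~\ref{c:forms}. We cut $X$ by ample divisors until $f$ becomes finite, and compare the Hodge-Riemann relations there with those on $Z$. The idea of controlling intersection forms on exceptional loci in this way is taken from de Cataldo and Migliorini \cite{dCM}.

\subsection{An inequality}

Write $j:E\to X$ for the inclusion and $\pi:E\to Z$ for the projection. Put $h=-E|_E$ and $c_t=c_t(N)$. Then $\pi_*h^{r-1}=1$ and $\pi_*h^r=-c_1$. The key formula for a blow-up \cite[Section~6.7]{Fulton} reads
\begin{equation}\label{e:key}
j_*(h^{r-1}\pi^*w)=f^*i_*w-\sum_{t=1}^{r-1}j_*\bigl(h^{r-1-t}\pi^*(c_tw)\bigr).
\end{equation}

Fix an ample class $B$ on $Y$. For $\alpha\in H^{p,p'}(Z)$ with $k=p+p'<m$, and for a divisor class $D$ on $Z$, put
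\[
I(\alpha,D)=(\sqrt{-1})^{p-p'}(-1)^{k(k-1)/2}\int_Z\alpha\,\bar\alpha\,D\,B^{m-k-1}.
\]

\begin{lemma}\label{l:ineq}
Let $A$ be a rational class such that $\eta=f^*A-E$ is ample, and let $D=c_1-(r-1)A|_Z$. If $\eta^{r-1}\cdot j_*\pi^*(B^{m-k}\alpha)=0$, then $I(\alpha,D)\le0$.
\end{lemma}

\begin{proof}
Let $X'$ be the intersection of $r-1$ general members of $|\nu\eta|$, with $\nu$ large and divisible. It is smooth of dimension $m+1$. We may assume that $f|_{X'}$ is finite. Indeed, the number of conditions for a member of $|\nu\eta|$ to contain a given curve tends to infinity with $\nu$, uniformly in the curve. The nontrivial fibres of $f$ form an $m$-dimensional family. So each successive general member contains no positive-dimensional component of any fibre that remains. Consequently $f^*B$ is ample on $X'$.

Let $a$ be the restriction of $j_*\pi^*\alpha$ to $X'$. It has type $(p+1,p'+1)$ and degree $k+2\le m+1$. By assumption the pushforward of $B^{m-k}a$ to $X$ vanishes. This class has degree $2m-k+2>m+1$, and in such degrees the pushforward is injective by the Lefschetz hyperplane theorem. So $a$ is primitive on $X'$. Moreover
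\begin{align*}
\int_{X'}a\,\bar a\,B^{m-k-1}
&=\nu^{r-1}\int_E(-h)(A+h)^{r-1}\,\alpha\,\bar\alpha\,B^{m-k-1}\\
&=\nu^{r-1}\int_Z\alpha\,\bar\alpha\,D\,B^{m-k-1}.
\end{align*}
The Hodge-Riemann sign for type $(p+1,p'+1)$ is opposite to the sign for type $(p,p')$. The lemma follows.
\end{proof}

\subsection{Proof of the Lefschetz theorem}

\begin{proof}[Proof of Theorem~\ref{t:lef}]
If $X$ is Fano, take $A=-K_Y/(r-1)$. Then $f^*A-E=-K_X/(r-1)$ and $c_1-(r-1)A|_Z=K_Z$. This explains the special case. In general, replacing $A$ by $A-\delta B$ for small rational $\delta>0$, we may assume that both $\eta=f^*A-E$ and $D=c_1-(r-1)A|_Z$ are ample.

The space $\van$ is a graded $T$-module and a Hodge substructure. We must show that it is concentrated in degree $m$. Suppose it is not. By hard Lefschetz its top degree is then greater than $m$, and we write it as $2m-k$ with $k<m$. Choose $0\ne w\in\van$ of this degree and of pure Hodge type. Then $w$ is killed by every element of $T$ of positive degree. Also $i_*w=0$, because $w$ is orthogonal to $i^*H^*(Y)$. By hard Lefschetz, $w=B^{m-k}\alpha$ for a nonzero class $\alpha\in H^k(Z)$ of pure type.

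Since $Aw=0$, formula \eqref{e:key} gives
\[
\eta^{r-1}\cdot j_*\pi^*w=j_*(h^{r-1}\pi^*w)=0.
\]
Hence $I(\alpha,D)\le0$ by Lemma~\ref{l:ineq}.

On the other hand, let $Z'\subset Z$ be a smooth divisor whose class is a multiple of $D$. As $k\le m-1$, we have $\alpha|_{Z'}\ne0$. The class $B^{m-k}\alpha|_{Z'}$ pushes forward to a multiple of $Dw=0$, and its degree exceeds $\dim Z'$. It therefore vanishes, so $\alpha|_{Z'}$ is primitive. The Hodge-Riemann relations on $Z'$ give $I(\alpha,D)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:forms}]
Let $\alpha\ne0$ be a holomorphic $k$-form on $Z$ with $0<k<m$. Take $A=-K_Y/(r-1)-\delta B$, so that $D=K_Z+(r-1)\delta B$. The class $\eta^{r-1}j_*\pi^*(B^{m-k}\alpha)$ lies in $H^{n,n-k}(X)$, which is zero since $X$ is Fano. So $I(\alpha,D)\le0$. But $I(\alpha,\cdot)$ is given by integration against a closed semipositive form, and $K_Z$ is pseudoeffective by \cite{BDPP}. Thus $I(\alpha,K_Z)\ge0$, while $I(\alpha,B)>0$. This is a contradiction.
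\end{proof}

We also record the first assertion of Theorem~\ref{t:main}.

\begin{lemma}\label{l:YFano}
If $X$ is Fano and $K_Z$ is nef, then $Y$ is Fano.
\end{lemma}

\begin{proof}
Let $A=-K_Y/(r-1)$. Since $A+h$ is ample on $E$, the $\Q$-twisted bundle $N^*\langle A\rangle$ is ample. Its determinant $rA-c_1=A-K_Z$ is then ample, and so $A|_Z$ is ample. If a curve $C$ is not contained in $Z$, and $\tilde C$ is its strict transform, then $A\cdot C\ge(f^*A-E)\cdot\tilde C>0$. So $A$ is positive on all curves. The cone of curves of $Y$ is the image of that of $X$, and hence is generated by finitely many curves. Therefore $A$ is ample.
\end{proof}

\section{The connection along the extremal ray}\label{s:ray}

In this section and the next, $X$ and $Y$ are both Fano and $Z$ is connected. Let $e$ be the class of a line in a fibre of $\pi$. From now on we write the Novikov monomial of a class $\beta$ on $X$ as $Q^{f_*\beta}q^{-E\cdot\beta}$. Here $Q$ denotes the Novikov variables of $Y$, and the single variable $q$ corresponds to $e$. We use the decomposition
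\[
H^*(X)=f^*H^*(Y)\oplus\bigoplus_{l=0}^{r-2}H^*(Z)\,\epsilon_l,\qquad w\epsilon_l:=j_*(h^l\pi^*w).
\]
Our goal is the following.

\begin{prop}\label{p:shape}
Every flat subspace of $H^*(X)$ has the form
\[
V=f^*V_Y\oplus\bigoplus_{l=0}^{r-2}V_Z\,\epsilon_l,
\]
where $V_Y\subset H^*(Y)$ and $V_Z\subset H^*(Z)$ satisfy
\[
i^*V_Y\subset V_Z,\qquad i_*V_Z\subset V_Y,\qquad c_tV_Z\subset V_Z\quad(1\le t\le r-1).
\]
\end{prop}

We prove this by restricting to $Q=0$. The Stokes structure of the restricted connection was studied in \cite{SS}. We only need its submodules, and we find them algebraically.

\subsection{The connection at $Q=0$}

Stable maps of class $ke$ lie in fibres of $\pi$. The two-pointed virtual class has dimension $n-1+k(r-1)$, while $E\times_ZE$ has dimension $n+r-2$. So $\Theta_{ke}=0$ for $k\ge2$. The lines are unobstructed, and their two-pointed moduli space is birational to $E\times_ZE$. So $\Theta_e=j_*\pi^*\pi_*j^*$. Using \eqref{e:key}, we find that at $Q=0$ the operator $\nabla_{-E}$ is $q\partial_q+\mathsf A(q)$, where
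\begin{equation}\label{e:A}
\begin{aligned}
\mathsf A(y)&=-(i^*y)\,\epsilon_0,\\
\mathsf A(w\epsilon_l)&=w\epsilon_{l+1}\qquad(l<r-2),\\
\mathsf A(w\epsilon_{r-2})&=i_*w-\sum_{t=1}^{r-1}(c_tw)\,\epsilon_{r-1-t}-q\,w\epsilon_0.
\end{aligned}
\end{equation}
Here $y\in H^*(Y)$, and we have dropped $f^*$ from the notation.

Consider the quiver with two vertices $Y$ and $Z$, an arrow $i^*:Y\to Z$, an arrow $i_*:Z\to Y$, and loops $c_1,\dots,c_{r-1}$ at $Z$. For any finite-dimensional nilpotent representation $P=(P_Y,P_Z)$, the formulas \eqref{e:A} define a differential module $\cE(P)$ over $\C(q)$. The functor $\cE$ is exact and $\C$-linear. The pair $(H^*(Y),H^*(Z))$ is a nilpotent representation, since every oriented cycle raises the degree.

\begin{lemma}\label{l:quiver}
Every submodule of $\cE(P)$ equals $\cE(P')$ for a subrepresentation $P'\subset P$.
\end{lemma}

\begin{proof}
There are two simple nilpotent representations, $S_Y$ and $S_Z$. The module $\cE(S_Y)$ is trivial of rank one. The module $\cE(S_Z)$ is given by the operator $(q\partial_q)^{r-1}+q$. It has rank $r-1$ and pure slope $1/(r-1)$ at infinity, so it is irreducible and nontrivial. Both modules have endomorphism ring $\C$. This proves the lemma for semisimple $P$.

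We claim that $\cE$ is injective on $\Ext^1$ between simple representations. The local monodromy of $\cE(P)$ at $q=0$ has the Jordan type of the nilpotent matrix $\mathsf A(0)$. For semisimple $P$ we have $\mathsf A(0)^{r-1}=0$. So it suffices to check that $\mathsf A(0)^{r-1}\ne0$ for each nonsplit extension of two simple representations. There are three cases.
\begin{itemize}
\item If $i^*\ne0$, then $\mathsf A(0)^{r-1}y=-(i^*y)\epsilon_{r-2}$.
\item If $i_*\ne0$, then $\mathsf A(0)^{r-1}(w\epsilon_0)=i_*w$.
\item If some $c_t\ne0$, then $\mathsf A(0)^{r-1}(w\epsilon_0)=-\sum_t(c_tw)\epsilon_{r-1-t}$.
\end{itemize}
This proves the claim.

Now argue by induction on the length of $P$. Let $P_0$ be the socle of $P$, and let $\mathcal S\subset\cE(P)$ be an irreducible submodule. Suppose that $\mathcal S\not\subset\cE(P_0)$. By induction its image in $\cE(P/P_0)$ is $\cE(P_1/P_0)$, where $P_1/P_0$ is simple. Then $\mathcal S$ splits the extension $\cE(P_1)$. By the claim $P_1$ is semisimple, which contradicts the definition of $P_0$. Hence $\mathcal S\subset\cE(P_0)$, and $\mathcal S=\cE(S)$ for a simple $S\subset P$. Any nonzero submodule contains such an $\mathcal S$, and we conclude by applying the induction hypothesis to $P/S$.
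\end{proof}

\subsection{Specialization}

Let $K$ be a valued field with valuation ring $O$ and residue field $\kappa$. The \emph{reduction} of a subspace $\cU\subset K^d$ is the image of $\cU\cap O^d$ in $\kappa^d$. It has the same dimension as $\cU$. Reduction commutes with extension of valued fields and with the action of $GL_d(O)$.

Choose a real ample class $\xi$ on $Y$ which separates the elements of $H_2(Y,\Z)$ modulo torsion. The \emph{$Q$-valuation} of a polynomial or series is the least value of $\xi\cdot d$ among the monomials $Q^d$ that occur in it. The residue field of $\C(Q,q)$ for this valuation is $\C(q)$.

\begin{proof}[Proof of Proposition~\ref{p:shape}]
Let $\cV\subset H^*(X)\otimes\C(Q,q)$ correspond to $V$, and let $\overline{\cV}$ be its reduction for the $Q$-valuation. This is a submodule of $\cE(H^*(Y),H^*(Z))$. By Lemma~\ref{l:quiver},
\begin{equation}\label{e:Vbar}
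\overline{\cV}=\cE(V_Y,V_Z)
\end{equation}
for a subrepresentation $(V_Y,V_Z)$. On the other hand, $\overline{\cV}$ is spanned over $\C(\!(q)\!)$ by $(L|_{Q=0})V$. Reducing both descriptions at $q=0$ gives the result.
\end{proof}

\section{Comparison of the connections of $X$ and $Y$}\label{s:comparison}

\subsection{Iritani's decomposition}

Give $\hbar$, $q$ and $Q^d$ the degrees $2$, $2(r-1)$ and $2c_1(Y)\cdot d$, and put $u=q^{-1/(2r-2)}$. We use the following part of Iritani's theorem, restricted to the small quantum cohomology of $X$.

\begin{theorem}[{\cite[Theorems~1.1 and 5.18]{Iritani}}]\label{t:Iritani}
Over the graded completion $\C[\hbar](\!(u)\!)[\![Q]\!]$ there is an isomorphism of free modules with connection
\[
\Psi=(\Psi_0,\Psi_1):\mathrm{QDM}(X)\longrightarrow\tau^*\mathrm{QDM}(Y)\oplus\mathcal N,
\]
whose components are homogeneous. Here $\mathrm{QDM}$ denotes the quantum $D$-module, and $\mathcal N$ is a sum of $r-1$ pullbacks of $\mathrm{QDM}(Z)$. The parameter $\tau=\tau(Q,q)$ takes values in $H^*(Y)$ and is homogeneous of degree $2$. At $Q=0$ we have $\tau=O(u)$, and $\Psi_0(f^*y)=y+O(u)$ for $y\in H^*(Y)$.
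\end{theorem}

Since $Y$ is Fano, every nonconstant monomial in $\hbar$ and $Q$ has positive degree. So a homogeneous series has only finitely many terms with a given power of $u$, and these powers are bounded below. We may therefore set $\hbar=1$ and regard $\Psi$ as an isomorphism over
\[
R=\C[Q](\!(u)\!).
\]
A term $Q^dq^k\gamma$ of $\tau$ satisfies
\[
c_1(Y)\cdot d+k(r-1)+\tfrac12\deg\gamma=1.
\]
For $d\ne0$ this forces $k\le0$, with equality only if $\gamma\in H^0(Y)$. Hence $\tau$ has coefficients in $\C[Q][\![u]\!]$, and $\tau_0=\tau|_{u=0}$ is a scalar polynomial without constant term. In particular $\tau^*\mathrm{QDM}(Y)$ has a logarithmic pole along $u=0$.

\begin{prop}\label{p:VY}
If $V\subset H^*(X)$ is flat, then $V_Y\subset H^*(Y)$ is flat.
\end{prop}

\begin{proof}
We first show that $\Psi(\cV)$ is compatible with the direct sum. Put $t=u^2$, and conjugate $\nabla_{-E}$ by the operator $t^{-\lfloor\deg/2\rfloor}$. A term of $(-E)\star$ involving $Q^d$ then has order $c_1(Y)\cdot d-1$ in $t$. So the connection becomes
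\[
q\partial_q+t^{-1}\bigl(\mathsf A(1)+O(t)\bigr).
\]
By \eqref{e:A}, the matrix $\mathsf A(1)$ has exactly $(r-1)\dim H^*(Z)$ nonzero eigenvalues, counted with multiplicity. Thus over $\C(Q)(\!(u)\!)$ the connection has a summand of this rank with pure positive slope. As $\tau^*\mathrm{QDM}(Y)$ is regular and has the complementary rank, $\mathcal N$ has pure positive slope. Submodules respect the slope decomposition. Hence
\[
\Psi(\cV)=\cU\oplus\cU',\qquad\cU=\Psi_0(\cV),\quad\cU'=\Psi_1(\cV),
\]
and both summands are defined over the fraction field of $R$.

Next let $L_\tau$ be the fundamental solution of $\tau^*\mathrm{QDM}(Y)$ over $\C[\![Q,u]\!]$ with constant term $1$. By Lemma~\ref{l:constant}, applied with the extra variable $u$, the space $\cU$ is spanned by $L_\tau U$ for a subspace $U\subset H^*(Y)$ stable under divisors. Reduce for the $u$-adic valuation. The result is defined over $\C(Q)$, and $L_\tau|_{u=0}=e^{-\tau_0}L_Y$, where $L_Y$ is the fundamental solution of $M(Y)$. Therefore $U$ is flat.

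It remains to show that $U=V_Y$. Reduce for the $Q$-valuation instead. Since $\Psi$ is invertible over $R$ and $\Psi(\cV)$ is a direct sum, we obtain
\[
\overline{\cU}=\Psi_0|_{Q=0}(\overline{\cV}).
\]
This is a quotient of $\overline{\cV}$ which is regular at $q=\infty$. By \eqref{e:Vbar}, the composition factors of $\overline{\cV}$ are $\dim V_Y$ trivial modules together with modules of pure positive slope. So $\dim\overline{\cU}\le\dim V_Y$. On the other hand, $\overline{\cU}$ contains $\Psi_0(f^*y)|_{Q=0}=y+O(u)$ for every $y\in V_Y$. Hence the reduction of $\overline{\cU}$ at $u=0$ is $V_Y$. But $\overline{\cU}$ is spanned by $(L_\tau|_{Q=0})U$, so this reduction is also $U$.
\end{proof}

\subsection{Complete reducibility}

\begin{prop}\label{p:induct}
Suppose that $\van\subset H^m(Z)$. If $M(Y)$ is completely reducible, then so is $M(X)$.
\end{prop}

\begin{proof}
Let $V\subset H^*(X)$ be flat, Hodge and isotropic, and decompose it as in Proposition~\ref{p:shape}. Then $V_Y$ and $V_Z$ are Hodge, and $V_Y$ is isotropic. By Proposition~\ref{p:VY} the space $V_Y$ is flat. So $V_Y=0$, by Proposition~\ref{p:criterion} for $Y$.

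Now $i_*V_Z=0$, and $V_Z$ is stable under $c_1,\dots,c_{r-1}$. Since $c_r=i^*[Z]$, the projection formula shows that $V_Z$ is orthogonal to $T$. That is, $V_Z\subset\van$. The $T$-module $\van$ is concentrated in degree $m$, so it consists of primitive classes. If $w\in V_Z$ were nonzero and of pure type, the Hodge-Riemann relations would give
\[
[w\epsilon_0,\bar w\epsilon_{r-2}]=\pm\int_Zw\,\bar w\neq0.
\]
Hence $V_Z=0$ and $V=0$. We conclude by Proposition~\ref{p:criterion} for $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:YFano}, $Y$ is Fano. If $m>0$, Theorem~\ref{t:lef} shows that $Z$ is connected and that $\van\subset H^m(Z)$. So Proposition~\ref{p:induct} applies. If $m=0$ we blow up the points one at a time. The intermediate varieties are Fano by Lemma~\ref{l:YFano}, and Proposition~\ref{p:induct} applies at each step.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Pn}]
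The module $M(\P^n)$ has rank $n+1$ and pure slope $1/(n+1)$, so it is irreducible. By Theorem~\ref{t:main}, the even and odd parts of $H^*(X)$ are direct sums of minimal flat subspaces $V$. The corresponding spaces $V_Y$ are flat and decompose $H^*(\P^n)$, so exactly one of them is nonzero. For all the other summands we have $V_Z\subset\van$, as in the proof of Proposition~\ref{p:induct}. This gives the bound on the rank. The last assertion is Theorem~\ref{t:lef}.
\end{proof}

\section{Examples}

\subsection{Quadrics}
For the quadric $Q_n$ with $n\ge3$, the class $1$ generates the hypergeometric module of the operator
\[
(q\partial_q)^{n+1}-2q(2q\partial_q+1),
\]
whose holomorphic solution is the series computed in \cite[Section~6]{PRW}. This module is irreducible by \cite[Section~3.2]{Katz}. For odd $n$ it is all of $M(Q_n)$. For even $n$ the difference of the two middle Schubert classes spans a complement. Theorem~\ref{t:main} therefore proves Conjecture~\ref{c:main} for every Fano manifold obtained from $\P^n$ or $Q_n$ by a sequence of blow-ups along smooth centres with nef canonical class. The intermediate varieties are automatically Fano, by Lemma~\ref{l:YFano}.

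\subsection{Subvarieties of projective space}
Let $Z\subset\P^n$ be cut out scheme-theoretically by forms of degree $d$, and let $H$ be the hyperplane class. Then $f^*((d+\delta)H)-E$ is ample for $\delta>0$. So Theorem~\ref{t:lef} applies as soon as $K_Z+(n+1-(r-1)d)H$ is ample, and $X$ is Fano if $(r-1)d\le n$. An example which is not a complete intersection is the Pfaffian Calabi-Yau threefold in $\P^6$, cut out by seven cubics.

Neither hypothesis in the special case of Theorem~\ref{t:lef} can be dropped. An abelian surface in $\P^4$ has nef canonical class and $H^1\ne0$. The quintic elliptic scroll in $\P^4$ is cut out by cubics, so its blow-up is Fano, and it also has $H^1\neq0$.

\subsection{Centres of small dimension}
Suppose that $X$ and $Y$ are Fano and that $Z$ is connected. The hypothesis of Proposition~\ref{p:induct} holds for every curve, and for every surface with $H^1(Z)=0$. By Corollary~\ref{c:forms}, an irregular surface can only be the centre if it is birationally ruled. So complete reducibility passes from $Y$ to $X$ for all centres of dimension at most two, with the possible exception of irregular birationally ruled surfaces. We have not treated that case.

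\end{document}
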